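# Irreducible bidiagonal triples: a classification without the bijectivity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terwilliger characterized the irreducible modules for $U_q(\mathfrak{sl}_2)$ and $\mathfrak{sl}_2$ by triples of multiplicity-free maps that act bidiagonally on each other's eigenspaces. Funk-Neubauer allowed multiplicities, assuming that six families of commutator powers are bijective. Both worked in characteristic zero. We remove all these assumptions and classify the irreducible triples over every algebraically closed field. For fixed admissible eigenvalue sequences of length $d+1$, there are $d+1$ families, each with $d$ parameters, and the dimension can be as large as $3^d$. The previously classified irreducible triples occupy a single point of one family.

## 1. Introduction

Vector spaces are finite-dimensional over a field $\mathbb F$. The index $a\in\{1,2,3\}$ is read modulo 3.

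A *weak bidiagonal triple* on $V\ne0$ consists of diagonalizable maps $X_1,X_2,X_3$, together with an ordering $V^a_0,\dots,V^a_{d_a}$ of the eigenspaces of each $X_a$, such that
$$X_{a+1}V^a_i\subseteq V^a_i+V^a_{i+1},\qquad X_{a-1}V^a_i\subseteq V^a_{i-1}+V^a_i. \tag{1}$$
Spaces with an index out of range are zero. Write $\theta^a_i$ for the eigenvalue of $X_a$ on $V^a_i$, and $E^a_i$ for the spectral projection.

The triple is *irreducible* if no proper nonzero subspace is invariant under all three maps. In that case $E^a_{i+1}X_{a+1}E^a_i\neq0$ for $0\le i<d_a$, since otherwise $V^a_0+\dots+V^a_i$ would be invariant. The maps therefore determine the orderings.

### Previous results

Assume for the moment that $\mathbb F$ is algebraically closed of characteristic zero.

Terwilliger [1, Theorem 18.3], building on [2], treated triples whose eigenspaces are one-dimensional and whose off-diagonal coefficients in (1) are all nonzero. After affine changes, the $X_a$ are the equitable generators of $U_q(\mathfrak{sl}_2)$ or $\mathfrak{sl}_2$ acting on an irreducible module.

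The strongest extension I know is due to Funk-Neubauer [3]. He allows arbitrary multiplicities, but assumes that
$$[X_{a+1},X_a]^{d_a-2i}:V^a_i\to V^a_{d_a-i},\qquad [X_{a-1},X_a]^{d_a-2i}:V^a_{d_a-i}\to V^a_i$$
are bijective for all $a$ and all $0\le i\le d_a/2$. He classifies these triples. They are direct sums of Terwilliger's triples, so no new irreducible triple arises. Related configurations are classified in [4, 5, 6].

These hypotheses exclude many triples. In terms of $3\times3$ matrix units, the idempotents
$$X_1=e_{11}+e_{12},\qquad X_2=e_{22}+e_{23},\qquad X_3=e_{33}+te_{31}$$
satisfy $X_{a+1}X_a=0$, and hence (1). The triple is irreducible for $t\ne0,-1$. Its eigenspaces have dimensions $2$ and $1$, so the bijectivity hypothesis fails.

### New results

**Theorem A.** *For an irreducible weak bidiagonal triple over any field, $d_1=d_2=d_3=:d$, and $\dim V^a_i$ is independent of $a$. There is a nonzero $b\in\mathbb F$ such that*
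$$\frac{\theta^a_{i+1}-\theta^a_i}{\theta^a_i-\theta^a_{i-1}}=b\qquad(a=1,2,3;\ 0<i<d). \tag{2}$$

Put $P^a_{i,k}=\prod_{h=i}^{i+k-1}(X_a-\theta^a_h)$.

**Theorem B (classification).** *Let $\mathbb F$ be algebraically closed, of any characteristic. Fix three sequences $(\theta^a_i)_{i=0}^d$, each consisting of distinct scalars, that satisfy (2).*

*For an irreducible weak bidiagonal triple with these eigenvalues, let $s$ be the largest index with $V^1_d\cap V^2_s\neq0$. This intersection is a line $\mathbb Fv$, and there are scalars $\zeta_k,\eta_k$ such that*
$$\begin{aligned}P^1_{d-k,k}\,P^2_{s,k}\,P^3_{0,k}\,v&=\zeta_kv&&(0\le k\le d-s),\\ P^2_{s-k,k}\,P^1_{d-k,k}\,P^3_{0,k}\,v&=\eta_kv&&(0\le k\le s).\end{aligned}$$
*The assignment $V\mapsto(s;\zeta_0,\dots,\zeta_{d-s};\eta_0,\dots,\eta_s)$ is a bijection from the isomorphism classes of these triples onto the set of all data satisfying*
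$$0\le s\le d,\qquad \zeta_0=\eta_0=1,\qquad \zeta_{d-s}\,\eta_s\ne0,$$
$$\sum_{k=0}^s\frac{\eta_k}{\prod_{h=1}^k(\theta^1_d-\theta^1_{d-h})(\theta^2_s-\theta^2_{s-h})(\theta^3_0-\theta^3_h)}\neq0. \tag{3}$$

The scalar $b$ may be a root of unity. Define $\theta_i$ for all $i\in\mathbb Z$ by
$$\theta_0=0,\qquad\theta_{i+1}=b\theta_i+1.$$
Thus $\theta_{i+1}-\theta_i=b^i$. By (2), affine changes of the $X_a$ make $\theta^a_i=\theta_i$.

**Theorem C.** *In the setting of Theorem B, $d+1\le\dim V\le3^d$, and the upper bound is attained for every $s$. If $\theta^a_i=\theta_i$, the following are equivalent, and they determine the triple up to isomorphism:*

1. *$\dim V=d+1$;*
2. *$\dim V^1_0=\dim V^1_d=1$;*
3. *the single map $[X_1,X_2]^d:V^1_0\to V^1_d$ is bijective;*
4. *$X_aX_{a+1}-bX_{a+1}X_a=X_a+X_{a+1}-\theta_d$ for all $a$.*

Condition 4 is the equitable presentation. If $b=q^{-2}\ne1$, the maps $q^d(1+(b-1)X_a)$ satisfy $qxy-q^{-1}yx=q-q^{-1}$ cyclically. If $b=1$, the maps $2X_a-d$ satisfy $[x,y]=2x+2y$ cyclically.

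A triple satisfying Terwilliger's hypotheses remains irreducible under field extension. So his theorem, in the form of condition 4, holds over every field.

Theorem B also describes the composition factors of every weak bidiagonal triple. We do not classify their extensions, which can be nonsplit (take $t=-1$ in the example).

### Sources of the method

The proofs are self-contained, but several ideas come from elsewhere.

- Intersecting flags adapts the split decomposition of [7]. In the equitable case, our triple intersections are the Billiard Arrays of [5].
- The passage between graded and ungraded modules follows [8]. Theorem B is modelled on the classification of tridiagonal pairs in [9].
- Our graded modules satisfy Ringel's relations for the cyclic quiver with three vertices [10], and we use Green's coproduct [11]. The underlying symmetry is thus quantum affine $\mathfrak{sl}_3$.
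- In characteristic zero with $b$ not a root of unity, the auxiliary Theorem 9 is a twisted form of known results on Drinfeld polynomials and Borel subalgebras [12, 13, 14]. We prove it uniformly, by a descent in the spirit of Katz's algorithm [15].

## 2. Flags and eigenvalues

From now on, "triple" means a weak bidiagonal triple in which some $V^a_i$ may be zero. Quotients of triples are then triples.

Write $V^a_{\ge i}=\sum_{h\ge i}V^a_h$, and define $V^a_{\le i}$, $V^a_{>i}$, $V^a_{<i}$ similarly. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\mathbb Z^3$, and put $\alpha_a=\epsilon_a-\epsilon_{a+1}$ and $\mathbf 1=(1,1,1)$. For $\mu\in\mathbb Z^3$ put
$$|\mu|=\mu_1+\mu_2+\mu_3,\qquad U_\mu=\bigcap_aV^a_{\ge\mu_a},\qquad U^-_\mu=\bigcap_aV^a_{\le\mu_a},\qquad \Sigma_\mu=\sum_aV^a_{<\mu_a}.$$

**Lemma 1.** *For any triple and any integer $n$, the subspaces*
$$\sum_{|\mu|=n}U_\mu,\qquad\sum_{|\mu|=n}U^-_\mu,\qquad\bigcap_{|\mu|=n}\Sigma_\mu,\qquad J_a=\sum_j\bigl(V^a_{\le j}\cap V^{a+1}_{>j}\bigr)$$
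*are invariant. If $V^{a+1}_0\ne0$, then $J_a\ne V$.*

*Proof.* Give $\theta^a_i$ any value when $i$ is out of range. By (1),
$$(X_a-\theta^a_{\mu_a})U_\mu\subseteq U_{\mu+\alpha_a}, \tag{4}$$
and likewise
$$(X_a-\theta^a_{\mu_a})U^-_\mu\subseteq U^-_{\mu+\alpha_{a-1}},\qquad (X_a-\theta^a_{\mu_a})\Sigma_{\mu-\alpha_{a-1}}\subseteq\Sigma_\mu.$$
This proves invariance of the first three subspaces.

The $j$th summand of $J_a$ is preserved by $X_{a-1}$. It is sent into summand $j-1$ by $X_a-\theta^a_j$, and into summand $j+1$ by $X_{a+1}-\theta^{a+1}_{j+1}$. Finally, $J_a\subseteq V^{a+1}_{\ge1}$. ∎

Since $V^a_{\ge i}$ is $X_{a+1}$-invariant,
$$V^a_{\ge i}\cap V^{a+1}_{\ge j}=\sum_{i'\ge i,\ j'\ge j}E^{a+1}_{j'}E^a_{i'}V. \tag{5}$$
So a surjective homomorphism of triples is surjective on these intersections. Also, (5) vanishes exactly when $V^a_{\ge i}\subseteq V^{a+1}_{<j}$.

Write $X_2=Y_0+Y_1$, where $Y_0V^1_i\subseteq V^1_i$ and $Y_1V^1_i\subseteq V^1_{i+1}$. Let $S_{ij}$ be the $\theta^2_j$-eigenspace of $Y_0$ on $V^1_i$, taken to be zero when $j$ is out of range.

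**Lemma 2.** *We have $V^1_i=\bigoplus_jS_{ij}$ and $V^2_{\le j}=\bigoplus_i\bigoplus_{j'\le j}S_{ij'}$. Suppose that $J_1=0$, $S_{ij}\ne0$ and $j\ge i+2$. Then the ratios in (2), for $a=1,2$ and all indices strictly between $i$ and $j$, are equal.*

*Proof.* For $u\in V^1_i$ and any polynomial $p$, we have $p(X_2)u\equiv p(Y_0)u$ modulo $V^1_{>i}$. So the minimal polynomial of $X_2$ kills $Y_0$, which gives the first decomposition.

Let $u\in S_{ij}$. Then $E^2_ju\equiv u$ modulo $V^1_{>i}$. The commutator $[X_1,X_2]$ maps $V^2_j$ into $V^2_{j-1}$, and acts on each $V^1_h$ as a nonzero multiple of $Y_1$. Applying it to $E^2_ju$ shows that $Y_1u$ is congruent modulo $V^1_{>i+1}$ to a vector of $V^2_{j-1}$. Hence
$$Y_1S_{ij}\subseteq S_{i+1,j-1}.$$
Thus $X_2$ is block triangular for the grading by $j$, with scalar diagonal blocks $\theta^2_j$. This gives the second decomposition.

The remaining calculation is a case of [2, Theorem 5.1]. Take $0\ne u\in S_{ij}$, and let $u_k=Y_1^ku$, for $0\le k\le n$, be its nonzero iterates. Their span is invariant under $X_1$ and $X_2$, lies in $V^1_{\le i+n}$, and meets $V^2_j$ nontrivially. Since $J_1=0$, we get $n\ge j-i$.

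Put $\xi_k=\theta^1_{i+k}$ and $\omega_k=\theta^2_{j-k}$. The eigenvectors of $X_2$ in the span are
$$f_k=\sum_{l=k}^n\frac{u_l}{\prod_{h=k+1}^l(\omega_k-\omega_h)}.$$
By (1), $(X_1-\xi_k)f_k$ is a multiple of $f_{k+1}$. Comparing the coefficients of $u_l$ and $u_{l-1}$ gives
$$\frac{\xi_l-\xi_{l-1}}{\xi_{l-1}-\xi_k}=\frac{\omega_k-\omega_{k+1}}{\omega_{k+1}-\omega_l}\qquad(k+2\le l\le n).$$
Let $\beta_k$ be the common value for $l=k+2$. For $l=k+3$ the equation becomes
$$\frac{\beta_k\beta_{k+1}}{1+\beta_k}=\frac{\beta_k\beta_{k+1}}{1+\beta_{k+1}}.$$
So all $\beta_k$ are equal. Both index ranges $[i,i+n]$ and $[j-n,j]$ contain $[i,j]$, and the claim follows. ∎

**Proof of Theorem A.** Lemma 1 gives $J_a=0$ for all $a$. Hence $\dim V^a_{\le j}\le\dim V^{a+1}_{\le j}$. Going around the cycle forces equality, which proves the first two assertions. For $d\le1$ take $b=1$. Assume now that $d\ge2$.

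Let $i_0$ be least with $S_{i_0,d}\ne0$, and let $j_0$ be greatest with $S_{0,j_0}\ne0$. We claim that
$$j_0-i_0\ge d/2. \tag{6}$$

By Lemma 2, $V^2_d=\sum_iE^2_dS_{id}\subseteq V^1_{\ge i_0}$. The space $V^2_d$ is $X_3$-invariant, and it meets $V^3_{<i_0}$ trivially because $J_3=0$. So $V^2_d\subseteq U_{(i_0,d,i_0)}$. By Lemma 1, the spaces $U_\mu$ with $|\mu|=d+2i_0$ span $V$. Since $V^3_0\neq0$, some nonzero one has $\mu_3\le0$. Thus
$$V^1_{\ge i}\cap V^2_{\ge j}\ne0\quad\text{for some }i,j\text{ with }i+j\ge d+2i_0.$$

Similarly, $V^1_0\subseteq V^2_{\le j_0}$ is $X_3$-invariant and meets $V^3_{>j_0}$ trivially. So $V^1_0\subseteq U^-_{(0,j_0,j_0)}$, and the spaces $U^-_\mu$ with $|\mu|=2j_0$ span $V$. The nonzero ones have $\mu_3\ge0$. Lemma 2 now gives $S_{ij}=0$ whenever $i+j>2j_0$. Therefore $V^1_{\ge i}\subseteq V^2_{\le 2j_0-i}$ for all $i$. Together with the previous paragraph, this proves (6).

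Apply Lemma 2 to the intervals $[0,j_0]$ and $[i_0,d]$. If $d=2$, then (6) shows that one of them is $[0,2]$. If $d\ge3$, they share at least three indices, so their ratios agree. This proves (2) for $a=1,2$. Rotating the triple finishes the proof. ∎

## 3. Graded modules

From now on $\mathbb F$ is algebraically closed. The case $d=0$ is trivial, so assume $d\ge1$.

Affine changes $X_a\mapsto c_aX_a+c'_a$ multiply $\zeta_k$, $\eta_k$ and the $k$th denominator of (3) by $(c_1c_2c_3)^k$. We may therefore assume $\theta^a_i=\theta_i$. The scalars $\theta_0,\dots,\theta_d$ are distinct, so $\theta_1,\dots,\theta_d$ are nonzero.

A *module* is a finite-dimensional space $M=\bigoplus_{\mu\in\mathbb Z^3}M_\mu$ with maps $R_a:M_\mu\to M_{\mu+\alpha_a}$ satisfying
$$\begin{aligned}R_a^2R_{a+1}-(1+b)R_aR_{a+1}R_a+bR_{a+1}R_a^2&=0,\\ R_aR_{a+1}^2-(1+b)R_{a+1}R_aR_{a+1}+bR_{a+1}^2R_a&=0.\end{aligned} \tag{7}$$
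With $C_a=[R_a,R_{a+1}]$, these relations say
$$R_aC_a=bC_aR_a,\qquad C_aR_{a+1}=bR_{a+1}C_a. \tag{8}$$
Submodules and homomorphisms are graded. A *weight* is a $\mu$ with $M_\mu\ne0$.

For a triple $V$, let $G_n(V)$ be the external direct sum $\bigoplus_{|\mu|=n}U_\mu$. Using (4), let $R_a$ act on $U_\mu$ as $X_a-\theta_{\mu_a}$.

For a module $M$, let $\widehat M$ be its underlying space, with $X_a$ acting on $M_\mu$ as $\theta_{\mu_a}+R_a$.

**Lemma 3.** *$G_n(V)$ is a module. If all weights of a module $M$ lie in $[0,d]^3$, then $\widehat M$ is a triple, and $\widehat M^a_{\ge i}=\bigoplus_{\mu_a\ge i}M_\mu$.*

*Proof.* Put $X=X_a$ and $Y=X_{a+1}$. In both constructions $R_a=X_a-\theta_{\mu_a}$ on vectors of weight $\mu$. Substitute this into (7), updating the weight after each factor. For example, if $(\mu_a,\mu_{a+1})=(i,j)$, then $R_aR_{a+1}R_a$ becomes $(X-\theta_{i+1})(Y-\theta_{j-1})(X-\theta_i)$. Using $\theta_{h+1}=b\theta_h+1$, the left sides of (7) become
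$$X^2Y-(1+b)XYX+bYX^2-[X,Y],\qquad XY^2-(1+b)YXY+bY^2X-[X,Y].$$
When $X$ and $Y$ are diagonalizable with eigenvalues among $\theta_0,\dots,\theta_d$, these vanish exactly when, for all $0\le i,j\le d$,
$$(\theta_j-\theta_i)(\theta_j-\theta_{i+1})E^a_jYE^a_i=0,\qquad(\theta_j-\theta_i)(\theta_j-\theta_{i+1})E^{a+1}_iXE^{a+1}_j=0. \tag{9}$$
Condition (1) implies (9), so $G_n(V)$ satisfies (7). It is finite-dimensional because its weights have all coordinates at most $d$.

On $\widehat M$, the map $X_a$ is block triangular with distinct scalar diagonal blocks. So it is diagonalizable, with the stated flag. Equations (9) give (1), except possibly for $(i,j)=(d,0)$ when $\theta_{d+1}=\theta_0$. We check this case directly.

First, $E^a_0YE^a_d=0$ because $Y$ preserves $\mu_a$. Next, the diagonal part of $X$ commutes with $Y$, so $E^{a+1}_dXE^{a+1}_0=E^{a+1}_dR_aE^{a+1}_0$. This map kills $M_\mu$ unless $\mu_{a+1}=0$. In that case its image has weight $\mu+\alpha_a+(d+1)\alpha_{a+1}$, whose coordinate $a+2$ is negative. So the map is zero. ∎

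Newton interpolation gives the spectral projections on $\widehat M$. For $u\in M_\mu$, we have $E^a_iu=0$ if $\mu_a>i$, and otherwise
$$E^a_iu=\sum_{l=i}^d\frac{R_a^{\,l-\mu_a}u}{\prod_{\mu_a\le h\le l,\ h\ne i}(\theta_i-\theta_h)}. \tag{10}$$

### Tensor products, duals and shifts

Let $K_1,K_2,K_3$ act on $M_\mu$ as $b^{\mu_1}$, $b^{\mu_2}$, $b^{-\mu_1-\mu_2}$. Then $K_1K_2K_3=1$, and
$$K_aR_a=bR_aK_a,\qquad K_aR_{a+1}=R_{a+1}K_a,\qquad K_{a+1}R_a=b^{-1}R_aK_{a+1}.$$

On $M\otimes M'$, let $R_a$ act as $R_a\otimes1+K_a\otimes R_a$. Then $C_a$ acts as
$$C_a\otimes1+K_aK_{a+1}\otimes C_a+(1-b^{-1})R_aK_{a+1}\otimes R_{a+1},$$
and (8) follows on expanding. This tensor product is associative and exact.

The dual $M^\vee$ has $(M^\vee)_{-\mu}=(M_\mu)^*$, and $R_a$ acts as the transpose of $-K_a^{-1}R_a$. It is a module: making this substitution in (7) and reversing the products multiplies each relation by an invertible diagonal map. Duality is exact and reflects isomorphism, and $(M\otimes M')^\vee\cong M'^\vee\otimes M^\vee$.

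The shift $M[\nu]$ adds $\nu$ to all weights. Rescaling the $R_a$ by constants with product 1 gives an isomorphic module, as one sees by rescaling the weight spaces. Hence shifts commute with tensor products up to isomorphism.

For $t=t_1t_2t_3\ne0$, define two three-dimensional modules:

- $A(t)$ has a basis $x_c$ of weights $\epsilon_c$, with $R_ax_{a+1}=t_ax_a$.
- $B(t)$ has a basis $y_c$ of weights $\mathbf1-\epsilon_c$, with $R_ay_a=t_ay_{a+1}$.

All other actions are zero, so every monomial in (7) vanishes. The isomorphism classes depend only on $t$, and
$$A(t)^\vee[\mathbf1]\cong B(-b^{-2}t). \tag{11}$$

## 4. Simple modules

Call a module *normalized* if its weights lie in $[0,d]^3$ and each coordinate takes the value $0$ on some weight. Its *width* is the largest coordinate of any weight.

On a simple module, $|\mu|$ is constant. For a module with $|\mu|$ constant, the *highest weight* is found by first minimizing $\mu_3$ and then maximizing $\mu_1$. Highest weights add under tensor products.

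In Lemmas 4–6 and Proposition 7, $M$ is a normalized simple module of width $w$. Its highest weight is $\lambda=(m,s,0)$, and $N=m+s$.

**Lemma 4.** *A proper invariant subspace of $\widehat M$ contains no nonzero homogeneous vector. If $l=\mu_{a+1}-\mu_a\ge0$, then $R_a^l:M_\mu\to M_{\mu+l\alpha_a}$ is bijective. In particular, the weights are invariant under permutation of coordinates, and $s\le m$.*

*Proof.* An invariant subspace containing $u\in M_\mu$ also contains the homogeneous vector $R_au=(X_a-\theta_{\mu_a})u$. Simplicity gives the first assertion.

Decompose $M$ into homogeneous Jordan strings $u,R_au,\dots,R_a^lu$ for $R_a$. If $u$ has weight $\mu$, then
$$u\in\widehat M^a_{\le\mu_a+l}\cap\widehat M^{a+1}_{\ge\mu_{a+1}}.$$
By Lemma 1, $J_a$ is a proper invariant subspace, so $u\notin J_a$. Hence $\mu_{a+1}\le\mu_a+l$.

The sum of $\nu_a-\nu_{a+1}$ over the weights $\nu$ of this string is $(l+1)(\mu_a-\mu_{a+1}+l)\ge0$. Adding these integers over all strings and all three $a$ gives zero. So $l=\mu_{a+1}-\mu_a$ for every string. Each string is therefore symmetric under exchange of coordinates $a$ and $a+1$, and the remaining assertions follow. ∎

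Define a polynomial with coefficients in $\operatorname{End}(M_\lambda)$ by
$$\Pi(t)=\sum_{k=0}^s\frac{t^k\,R_2^kR_1^kR_3^k}{\prod_{h=1}^k(\theta_m-\theta_{m-h})(\theta_s-\theta_{s-h})(\theta_0-\theta_h)}.$$

**Lemma 5.** *If $s>0$, then $\det\Pi(t)$ has a nonzero root.*

*Proof.* Since $\Pi(0)=1$, it suffices to show that $R_2^sR_1^sR_3^s$ is injective on $M_\lambda$.

By (8), $C_3$ preserves $\ker R_1$, and
$$R_1R_3^c=R_3^cR_1-b^{1-c}\theta_cR_3^{c-1}C_3\qquad(c\ge1).$$
Also $R_1M_\lambda=0$. So for $s\le c\le d$, the map $R_1^sR_3^c$ acts on $M_\lambda$ as a nonzero multiple of $R_3^{c-s}C_3^s$.

Take $c=m$. By Lemma 4, $R_1^sR_3^m$ is a composite of bijections along the weights
$$(m,s,0)\to(0,s,m)\to(s,0,m).$$
Hence $C_3^s$ is injective on $M_\lambda$. Taking $c=s$ shows that $R_1^sR_3^s:M_\lambda\to M_{(m,0,s)}$ is injective. Finally, $R_2^s$ is injective on $M_{(m,0,s)}$ by Lemma 4. ∎

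**Lemma 6.** *On $\widehat M$, the map $\pi=E^2_sE^1_m$ is a projection onto $M_\lambda$, and $\pi E^3_0$ acts on $M_\lambda$ as $\Pi(1)$. If $\Pi(1)$ is singular, then some proper invariant subspace of $\widehat M$ contains all three spaces $\widehat M^a_0$.*

*Proof.* Write $V=\widehat M$. By (5), the image of $\pi$ lies in $V^1_{\ge m}\cap V^2_{\ge s}=M_\lambda$. Both $R_1$ and $R_2$ kill $M_\lambda$, so $\pi$ is the identity there.

Expand $\pi E^3_0$ on $M_\lambda$ using (10). Only the words $R_2^kR_1^kR_3^k$ return to weight $\lambda$, and they vanish for $k>s$. Their coefficients give $\Pi(1)$.

Let $W=\bigcap_{|\mu|=N+1}\Sigma_\mu$, which is invariant by Lemma 1. Take $\mu$ with $|\mu|=N+1$. If $\mu_a\ge1$, then $V^a_0\subseteq\Sigma_\mu$. If $\mu_a\le0$, then $\mu_{a+1}+\mu_{a+2}>N$, so
$$V^{a+1}_{\ge\mu_{a+1}}\cap V^{a+2}_{\ge\mu_{a+2}}=0.$$
The remark after (5) then gives $\Sigma_\mu=V$. Thus $W$ contains every $V^a_0$.

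It remains to show that $W\ne V$ when $\Pi(1)$ is singular. We have
$$W\subseteq\Sigma_{(m,s,1)}=V^1_{<m}+V^2_{<s}+V^3_0.$$
The map $\pi$ kills $V^1_{<m}$. It also kills $V^2_{<s}$, because that space is $X_1$-invariant.

Next, $V^3_0=E^3_0H$, where $H=\bigoplus_{\mu_3=0}M_\mu$. The space $H$ is $X_1$-invariant, and its weights have $\mu_1\le m$, with equality only at $\lambda$. So $H\subseteq M_\lambda+V^1_{<m}$. Since $E^3_0$ preserves $V^1_{<m}$, we obtain
$$\pi W\subseteq\pi E^3_0M_\lambda=\Pi(1)M_\lambda\subsetneq M_\lambda=\pi V.$$
Hence $W\neq V$. ∎

The next result is the descent step.

**Proposition 7.** *Suppose $t\ne0$ and $\det\Pi(t)=0$. Then $M$ is a composition factor of $M'\otimes B(b^{N-2}/t)$, for some normalized simple module $M'$ of width less than $w$ and highest weight $(m-1,s-1,0)$.*

*Proof.* Multiplying $R_3$ by $t$ commutes with tensor products and turns $B(z)$ into $B(tz)$. So we may assume $t=1$.

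By Lemma 6, $\widehat M$ has a nonzero quotient $V$ with $V^a_0=0$ for all $a$. The maps $M_\mu\to U_\mu(V)$ form a nonzero homomorphism $M\to G_N(V)$. It is injective because $M$ is simple.

*The weights of $G_{N+1}(V)$.* Suppose $|\mu|=N+1$ and $U_\mu(V)\ne0$. By (5), for each $a$ there is a weight $\nu$ of $M$ with $\nu_a\ge\mu_a$ and $\nu_{a+1}\ge\mu_{a+1}$. Hence $\mu_a\le w$ and $\mu_{a+2}\ge\nu_{a+2}+1\ge1$. If $\mu_3=1$, the case $a=1$ gives $\nu=\mu-\epsilon_3$, so $\mu_1\le m$.

Thus $G=G_{N+1}(V)[-\mathbf1]$ has all weights in $[0,w-1]^3$. Those with third coordinate $0$ have first coordinate at most $m-1$.

*A homomorphism.* Let $B=B(b^{N-2})$, with constants $(t_1,t_2,t_3)=(1,1,b^{N-2})$. Define $\varphi:G\otimes B\to G_N(V)$ as follows. For $u\in U_\mu(V)$, send $u\otimes y_c$ to the same vector $u$, regarded as an element of $U_{\mu-\epsilon_c}(V)$.

In $G$ the vector $u$ has weight $\mu-\mathbf1$, so $t_aK_au=b^{\mu_a-1}u$ for each $a$. The identity
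$$(X_a-\theta_{\mu_a-\delta_{ac}})u=(X_a-\theta_{\mu_a})u+\delta_{ac}\,b^{\mu_a-1}u$$
therefore says that $\varphi$ is a homomorphism.

*Conclusion.* Since $V^3_0=0$, we have $U_\lambda(V)=U_{\lambda+\epsilon_3}(V)$. So the image of $\varphi$ contains $M_\lambda$, and hence all of $M$. By exactness, $M$ is a composition factor of $M'\otimes B$ for some composition factor $M'$ of $G$.

Every weight of $M$ is the sum of a weight of $M'$ and a weight of $B$, and both summands are nonnegative. So $M'$ is normalized. For the weight $\lambda$, the second summand must be $(1,1,0)$. Hence $(m-1,s-1,0)$ is a weight of $M'$, and it is the highest by the bound above. ∎

Let $\mathbf t=(t_1,\dots,t_r)$ and $\mathbf z=(z_1,\dots,z_s)$ now be lists of nonzero scalars with $r+s\le d$. The *standard product*
$$A(t_1)\otimes\dots\otimes A(t_r)\otimes B(z_1)\otimes\dots\otimes B(z_s)$$
has highest weight $(r+s,s,0)$, with multiplicity one. Let $L(\mathbf t;\mathbf z)$ be the unique composition factor having this weight. Write $\sigma_k$ for the $k$th elementary symmetric polynomial.

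**Lemma 8.** *The module $L(\mathbf t;\mathbf z)$ is normalized, of width $r+s$. On its highest weight line,*
$$\begin{aligned}R_1^kR_2^kR_3^k&=(\theta_1\cdots\theta_k)^3\,b^{-\binom k2}\,\sigma_k(\mathbf t)&&(0\le k\le r),\\ R_2^kR_1^kR_3^k&=(\theta_1\cdots\theta_k)^3\,b^{-2\binom k2}\,\sigma_k(\mathbf z)&&(0\le k\le s).\end{aligned} \tag{12}$$

*Proof.* Compute on $x_1^{\otimes r}\otimes y_3^{\otimes s}$ by distributing the letters of the word among the tensor factors. On each factor $R_a^2=0$, and each factor must return to its highest vector. So a factor receives either no letter or one copy of each $R_a$. Call it active in the latter case.

For the first word only $A$-factors can be active, and for the second only $B$-factors. Each active factor contributes its parameter. Each inactive factor contributes a power of $K_1K_2K_3=1$.

Fix the $k$ active factors. On each of them, $K_a$ has some eigenvalue $\kappa_a$ just before $R_a$ acts, and eigenvalue $b\kappa_a$ just after. Summing over the orders in which $R_a$ reaches these factors gives
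$$\kappa_a^{\binom k2}\sum_{g\in\mathfrak S_k}b^{\operatorname{inv}(g)}=\kappa_a^{\binom k2}\,\theta_1\cdots\theta_k.$$
The triple $(\kappa_1,\kappa_2,\kappa_3)$ is $(1,1,b^{-1})$ for $A$ and $(1,1,b^{-2})$ for $B$. This proves (12).

Put $w=r+s$. The first scalar in (12) is nonzero for $k=r$, and the second is nonzero for $k=s$. So the intermediate weights $(s,w,0)$ and $(w,0,s)$ occur in $L(\mathbf t;\mathbf z)$. Its second coordinate therefore takes both values $0$ and $w$.

All weights lie in $[0,w]^3$. Lemma 4, applied to the normalized shift, shows that the three coordinates have ranges of equal length. Hence each takes both values $0$ and $w$. ∎

**Theorem 9.** *Every normalized simple module is isomorphic to some $L(\mathbf t;\mathbf z)$. Two of these are isomorphic if and only if their lists $\mathbf t$ agree up to order and their lists $\mathbf z$ agree up to order.*

*Proof.* By (12), the module determines both multisets. We prove the other assertions by induction on the width $w$. Width $0$ is trivial. Let $M$ have width $w>0$ and highest weight $(m,s,0)$.

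*Case $s>0$.* Choose a root $t$ by Lemma 5, put $z=b^{N-2}/t$, and take $M'$ from Proposition 7. By induction, $M'\cong L(\mathbf t';\mathbf z')$. The module $M$ is a composition factor of $M'\otimes B(z)$ and contains its highest weight. So $M\cong L(\mathbf t';\mathbf z',z)$.

Suppose $\widetilde M$ has the same two multisets as $M$. By (12), it has the same polynomial $\Pi$. We may therefore use the same root $t$, obtaining a module $\widetilde M'$. Its multisets, like those of $M'$, are obtained by deleting one copy of $z$. By induction $\widetilde M'\cong M'$. Both $M$ and $\widetilde M$ are then the composition factor of $M'\otimes B(z)$ containing the highest weight, so they are isomorphic.

*Case $s=0$.* Here $m=N=w$. By Lemma 4, $M^\vee[w\mathbf1]$ is a normalized simple module of width $w$ and highest weight $(w,w,0)$. By the first case, it is $L(\varnothing;z_1,\dots,z_w)$, and it depends only on the multiset of the $z_i$. Duality and (11) give
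$$M\cong L(-b^2z_w,\dots,-b^2z_1;\varnothing),$$
again independently of the order. ∎

## 5. Proof of Theorem B

**Construction.** Let $L=L(\mathbf t;\mathbf z)$ with $r+s=d$, and let $v$ span its highest weight space $L_{(d,s,0)}$.

The projection $\pi$ of Lemma 6 is a polynomial in $X_1$ and $X_2$, with image $\mathbb Fv$. By Lemma 4, it kills every proper invariant subspace of $\widehat L$. The sum of all these subspaces is therefore proper. So $\widehat L$ has a unique irreducible quotient $V(L)$, and every nonzero homogeneous vector has nonzero image in it.

We claim that all three maps have all the eigenvalues $\theta_0,\dots,\theta_d$ on $V=V(L)$ if and only if $\Pi(1)\ne0$.

If $\Pi(1)=0$, Lemma 6 gives $V^a_0=0$. Suppose $\Pi(1)\neq0$. Then $\pi E^3_0v=\Pi(1)v$ shows that $V^3_0\ne0$. Each $V^a_d$ is nonzero, since it contains the images of the homogeneous vectors with $\mu_a=d$. The indices $i$ with $V^a_i\ne0$ form an interval, because $V^a_i=0$ makes $V^a_{>i}$ invariant. By Theorem A, the three intervals have equal length. So each is $[0,d]$, which proves the claim.

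**The invariants.** By (5), $V^1_d\cap V^2_{\ge j}$ is the image of $\bigoplus_{\mu_1=d,\ \mu_2\ge j}L_\mu$. This image is zero for $j>s$ and is $\mathbb Fv$ for $j=s$. Also $X_2v=\theta_sv$. So $s$ and $v$ are as in Theorem B.

The products $P^1P^2P^3$ and $P^2P^1P^3$ in that theorem act on $v$ as $R_1^kR_2^kR_3^k$ and $R_2^kR_1^kR_3^k$. Hence $\zeta_k$ and $\eta_k$ exist and are the scalars in (12). The left side of (3) is $\Pi(1)$.

**Every irreducible triple arises.** Let $V$ be irreducible with the given eigenvalues. Choose $N$ maximal with $G_N(V)\ne0$.

The weights of $G_N(V)$ lie in $[0,d]^3$. Indeed, if $\mu_a<0$, then $U_\mu=U_{\mu+\epsilon_a}=0$ by maximality. Let $M$ be a simple submodule of $G_N(V)$.

The inclusions $M_\mu\subseteq V$ define a nonzero homomorphism of triples $\widehat M\to V$. It is surjective because $V$ is irreducible. So $\theta_0$ and $\theta_d$ are eigenvalues of each $X_a$ on $\widehat M$, and $M$ is normalized of width $d$. By Theorem 9, $M\cong L(\mathbf t;\mathbf z)$ with $r+s=d$. Hence $V\cong V(M)$, and (3) holds by the claim.

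**The bijection.** Since $\mathbb F$ is algebraically closed and $\theta_1\cdots\theta_d\ne0$, formula (12) identifies the pairs of multisets $(\mathbf t,\mathbf z)$ of total size $d$ with the data satisfying
$$\zeta_0=\eta_0=1,\qquad\zeta_{d-s}\,\eta_s\ne0.$$
By Theorem 9, these data determine $L$, and hence $V(L)$. By the claim, $V(L)$ has the prescribed eigenvalues exactly when (3) holds. ∎

## 6. Proof of Theorem C

The lower bound is clear. The upper bound holds because $V$ is a subquotient of a standard product with $d$ factors.

### The bound $3^d$ is attained

Fix $s$. We first build a simple standard product, adding one factor at a time.

Let $M$ be the simple product already built. Let $T_u$ be its tensor product with the next factor, whose three structure constants are all taken equal to $u$. We allow $u=0$.

For a fixed graded dimension, the set of $u$ for which $T_u$ has a submodule of that graded dimension is Zariski closed, because products of Grassmannians are complete. Suppose $T_u$ is nonsimple for infinitely many $u$. Then some proper nonzero graded dimension occurs for every $u$.

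The module $T_0$ is a direct sum of three pairwise nonisomorphic shifts of $M$. So this graded dimension is that of the sum of one or two of them. The permutations of the highest weight of $T_u$ all have multiplicity one, and each of the three shifts contains at least one of them.

For $u\ne0$, some submodule therefore contains some but not all of these weights. But by Lemmas 8 and 4, they all belong to a single composition factor. This contradiction shows that $T_u$ is simple for all but finitely many $u$.

We thus obtain a simple standard product $T$ with $d-s$ factors $A$ and $s$ factors $B$. Multiply all its $R_a$ by $u\neq0$, which gives another such product. On the associated triple, $X_a=D_a+uR_a$, where $D_a$ acts on $T_\mu$ as $\theta_{\mu_a}$. The algebra generated by the $X_a$ contains the six maps
$$D_a+uR_a,\qquad u^{-1}[X_a,X_{a+1}]=[R_a,D_{a+1}]+uC_a.$$

These maps depend polynomially on $u$. At $u=0$, the $D_a$ generate all weight projections, and $[R_a,D_{a+1}]$ acts on $T_\mu$ as $b^{\mu_{a+1}-1}R_a$. Since $T$ is simple, Burnside's theorem shows that the six maps generate $\operatorname{End}(T)$ at $u=0$. They then do so for all but finitely many $u$. Any such $u\ne0$ gives an irreducible triple of dimension $3^d$ with the prescribed $s$.

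### The equivalences

Condition 1 clearly implies condition 2. It implies condition 3 because each $E^1_{i+1}X_2E^1_i$ with $0\le i<d$ is nonzero.

We next show that each of conditions 2 and 3 implies
$$V^1_d=V^2_0. \tag{13}$$
Write $V=V(L)$. If $s>0$, the images of $L_{(d,s,0)}$ and $L_{(d,0,s)}$ are nonzero subspaces of $V^1_d$. The map $E^3_0$ kills the second but not the first, so $\dim V^1_d\ge2$. Thus condition 2 forces $s=0$, that is, $V^1_d\subseteq V^2_0$.

Condition 3 gives the same inclusion, because $[X_1,X_2]^dV\subseteq V^2_0$. In either case $\dim V^1_d=\dim V^1_0=\dim V^2_0$, which proves (13).

Assume (13). Then $s=0$, so all weights of $L$ have $|\mu|=d$. By (5),
$$V^a_{\ge i}\subseteq V^{a+1}_{\le d-i}\qquad\text{for all }a,i.$$
The triple $(X_2,X_1,X_3)$, with all orderings reversed, is also irreducible and satisfies (1) and (13). The same argument for it gives the reverse inclusions.

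These equalities and (1) give $(X_{a+1}-\theta_{d-i})V^a_i\subseteq V^a_{i+1}$. Condition 4 now follows on $V^a_i$ from the identities
$$\theta_{i+1}-b\theta_i=1,\qquad(1-b)\theta_i\theta_{d-i}=\theta_i+\theta_{d-i}-\theta_d.$$

Finally, assume condition 4. Its relations let us move $X_1$ and $X_2$ to the right past powers of $X_3$. Since $v$ is a common eigenvector of $X_1$ and $X_2$, the space $\mathbb F[X_3]v$ is invariant and therefore equals $V$. Its dimension is at most $d+1$, which gives condition 1.

Under these conditions $s=0$, so $X_1v=\theta_dv$ and $X_2v=0$. The relations and the minimal polynomial of $X_3$ then determine all three maps on the basis $v,X_3v,\dots,X_3^dv$. This proves uniqueness. ∎
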